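\documentclass[11pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{theos}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hash}{\xrightarrow{\#}}

\newcommand{\pent}[3]{%
\begin{tikzpicture}[scale=0.53]
  \foreach \n in {0,...,4}{
    \coordinate (P\n) at ({90-72*\n}:1);
    \node[font=\tiny,inner sep=0pt] at ({90-72*\n}:1.4) {$\n$};}
  \foreach \s/\t in {#1}{\draw[thick,blue] (P\s)--(P\t);}
  \foreach \n in {0,...,4}{\draw[fill=white] (P\n) circle (2.5pt);}
  \foreach \n in {#2}{\fill[red] (P\n) circle (5pt);}
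  \node at (0,-1.9) {#3};
\end{tikzpicture}}

\title{Clique-null graphs that are not contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite graph which is reduced to a single vertex by iterating
the clique graph operator $k$ can have a non-contractible clique complex.
Here, $kG$ is the intersection graph of the maximal complete subgraphs of $G$.
This settles a problem considered by Larri\'on, Piza\~na, and Villarroel-Flores
in 2008, and it disproves the homotopy permanence conjecture of Islas-G\'omez
and Villarroel-Flores.

The counterexample has $15$ vertices and the homotopy type of the $3$-sphere.
We build it in barycentric coordinates and determine all of its cliques.
From it, we derive that the threefold suspension of every finite complex is
realised, up to homotopy, by a graph whose eighth clique graph is a single
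vertex. The second clique graph of the counterexample has a universal vertex,
and we show that this property rules out homotopy below dimension $3$.
\end{abstract}

\section{Introduction}\label{Sect_Intro}

A \textbf{clique} of a graph $G$ is a maximal set of pairwise adjacent
vertices, and the \textbf{clique graph} $kG$ is the intersection graph of the
cliques. The graph $G$ is \textbf{$k$-null} if one of the iterates $k^nG$ is
the one-vertex graph $K_1$. We are concerned with what this says about the
\textbf{clique complex} $\Cl(G)$, the simplicial complex whose facets are the
cliques of $G$.

In general, $k$ changes the homotopy type. For example, Neumann-Lara's
description of the iterated clique graphs of the octahedron \cite{NL78} yields
spheres of growing dimension. The known $k$-null graphs behave much better.
In 1991, Bandelt and Prisner showed that a $k$-null graph with the
clique-Helly property is dismantlable \cite{BP91}. In 1992, Prisner proved that
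dismantlable graphs are $k$-null and have contractible clique complexes, and
that $\Cl(kG)\simeq\Cl(G)$ for every clique-Helly graph $G$ \cite{Pri92}.
In 2008, Larri\'on, Piza\~na, and Villarroel-Flores \cite{LPV08} compared
nullity and contractibility in general. They found contractible graphs that
are not $k$-null. Towards the converse, they proved that $\Cl(G)$ is
contractible whenever $kG$ has a universal vertex, which covers the case
$k^2G\cong K_1$. This left open whether \textit{every} $k$-null graph has a
contractible clique complex.

In 2022, Islas-G\'omez and Villarroel-Flores \cite{IV22} conjectured a
stronger statement: if some $k^mG$ is clique-Helly, then $G$ is
\textbf{homotopy permanent}, i.\,e.\ $\Cl(k^nG)\simeq\Cl(G)$ for all $n$.
They confirmed this for graphs of maximum degree at most four. We show that
both statements are false, and that they fail for every non-contractible
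threefold suspension of a finite complex.

A related construction appears in the work of Baumeister and Limbach \cite{BL22}, which was
continued in \cite{LW23} and \cite{Win23}. For simply connected surface
triangulations of minimum degree at least six, they describe the iterated
clique graphs in barycentric coordinates and trace each new vertex back to a
triangular-shaped subgraph. Our counterexample resembles one such subgraph, with five coordinates instead
of three.

All graphs in this paper are finite, simple, and non-empty. The standard
terminology is collected in Appendix \ref{App_Defs}.

\section{Overview and basic concepts}\label{Sect_Overview}

Our aim is the following theorem.

\begin{theos}[Main result]\leavevmode
\begin{enumerate}
\item There is a graph $F$ on $15$ vertices with $\Cl(F)\simeq S^3$ such that
  $k^2F$ has a universal vertex. In particular, $k^4F\cong K_1$.
\item For every non-empty finite simplicial complex $X$, there is a graph $W$
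  with $\Cl(W)\simeq\Sigma^3X$ and $k^8W\cong K_1$.
\item If $k^2G$ has a universal vertex, then $\Cl(G)$ is $2$-connected.
\end{enumerate}
\end{theos}

\noindent By the third part, the sphere in the first part cannot be replaced by
one of smaller dimension. By \cite{LPV08}, the graph $k^2F$ cannot be replaced
by $kF$. Two observations guide the construction:
\begin{enumerate}
\item The corner cliques of a simplex of side length two intersect pairwise.
  Hence, they span a simplex in the clique graph, even if the space between
  them is empty. In this way, $k$ can close a cavity.
\item Nullity can be certified without computing any higher clique graph. It
  suffices to know which cliques of the graph itself intersect.
\end{enumerate}

\noindent We give this certificate a name. A family of sets is
\textbf{intersecting} if no two of its members are disjoint.

\begin{defi}\label{Def_Anchor}
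An \textbf{anchor} of a graph $G$ is an intersecting family $\cA$ of cliques
with the following property: for every intersecting family $\cF$ of cliques of
$G$, some $A\in\cA$ meets all members of $\cF$.
\end{defi}

\begin{lem}\label{Lem_Anchor}
A graph $G$ has an anchor if and only if $k^2G$ has a universal vertex. In this
case, $k^4G\cong K_1$.
\end{lem}
\begin{proof}
The vertices of $k^2G$ are the maximal intersecting families of cliques of $G$.
If $\cA$ is an anchor, each of them contains a member of $\cA$ by maximality.
Thus, any maximal intersecting family containing $\cA$ is a universal vertex.
Conversely, a universal vertex of $k^2G$ is an anchor, since every intersecting
family extends to a maximal one. A universal vertex lies in all cliques, so
$k^3G$ is complete and $k^4G\cong K_1$.
\end{proof}

Section \ref{Sect_Topology} provides two ways of modifying a graph while
keeping track of its homotopy type. In Section \ref{Sect_Graph}, we define $F$
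and show $\Cl(F)\simeq S^3$. We list the cliques of $F$ in Section
\ref{Sect_Cliques} and find an anchor among them in Section
\ref{Sect_Intersections}, which proves the first part of the main result. The
second and third parts are proven in Sections \ref{Sect_Suspensions} and
\ref{Sect_Low}. Section \ref{Sect_Further} contains the questions that remain.

\subsection{Review: Clique Complexes}

We identify a simplicial complex with its geometric realisation, and a complete
vertex set with the closed simplex it spans. For a simplex $\sigma$ of
$\Cl(G)$, the \textbf{closed star} $\st(\sigma)$ is the union of all simplices
containing $\sigma$. It is a cone and hence contractible. We use the following
three known results.

\begin{theo}[\cite{LPV08}]\label{Thm_Cone}
If $kG$ has a universal vertex, then $\Cl(G)$ is contractible.
\end{theo}

\begin{lem}[Carrier lemma, {\cite[Lemma 10.1]{Bjo95}}]\label{Lem_Carrier}
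Assign to every simplex $\sigma$ of a simplicial complex $Y$ a contractible
subspace $U(\sigma)$ of a space $Z$, such that $\sigma\subseteq\tau$ implies
$U(\sigma)\subseteq U(\tau)$. Then there is a continuous map $Y\to Z$ sending
every $\sigma$ into $U(\sigma)$, and any two such maps are homotopic.
\end{lem}

\begin{lem}[Gluing lemma, {\cite[Section 4.G]{Hat02}}]\label{Lem_Gluing}
Let $Y=\bigcup_{i=1}^rY_i$ and $Z=\bigcup_{i=1}^rZ_i$ be finite CW complexes
covered by subcomplexes, and let $f\colon Y\to Z$ be continuous. If $f$
restricts to a homotopy equivalence
$\bigcap_{i\in I}Y_i\to\bigcap_{i\in I}Z_i$ of possibly empty spaces for every
$\emptyset\neq I\subseteq\{1,\dots,r\}$, then $f$ is a homotopy equivalence.
\end{lem}

\subsection{Barycentric Coordinates}\label{Subsect_Coordinates}

The triangular-shaped graph $\Delta_2$ of \cite{BL22} consists of the points of
$\Z_{\geq0}^3$ with coordinate sum $2$, where two points are adjacent if they
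differ by some $e_i-e_j$. Its three corner triangles meet pairwise, and the
space between them is a single triangle.

Now take five coordinates, indexed by $\Z_5=\{0,1,2,3,4\}$. The space between
the five corner simplices is the four-dimensional hypersimplex
\[
  P:=\Big\{x\in[0,1]^{\Z_5}\ \Big|\ \sum_i x_i=2\Big\}.
\]
Its vertices are the ten points $e_i+e_j$ with $i\neq j$. We call them
\textbf{pairs} and write them as $ij$ or $\{i,j\}$. Two pairs span an edge of
$P$ if and only if they share an index. The polytope $P$ has ten facets:
\begin{itemize}
\item The facet $x_p=1$ is the tetrahedron on the four pairs containing $p$.
\item The facet $x_p=0$ is the octahedron on the six pairs avoiding $p$.
\end{itemize}
A set of pairwise adjacent pairs either has a common index or is of the form
$\{ij,il,jl\}$.

\section{Topology}\label{Sect_Topology}

The first modification is the insertion of an edge. The lemma is well known;
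compare \cite{BFJ10}.

\begin{lem}\label{Lem_Edge}
Let $u$ and $v$ be distinct non-adjacent vertices of $G$. If their common
neighbours induce a graph with a universal vertex, then
$\Cl(G+uv)\simeq\Cl(G)$.
\end{lem}
\begin{proof}
See Appendix \ref{App_Topology}.
\end{proof}

\noindent The second modification is a graph version of the smash product.

\begin{defi}\label{Def_Smash}
Let $G$ and $M$ be graphs with distinguished cliques $A_*$ and $R_0$,
respectively. The graph $G\wedge M$ arises from the strong product
$G\boxtimes M$ by adding two adjacent vertices $a$ and $b$, joining $a$ to all
of $A_*\times V(M)$, and joining $b$ to all of $V(G)\times R_0$.
\end{defi}

\begin{lem}\label{Lem_Smash}
For base points in $A_*$ and $R_0$, we have
$\Cl(G\wedge M)\simeq\Cl(G)\wedge\Cl(M)$.
\end{lem}
\begin{proof}
See Appendix \ref{App_Topology}.
\end{proof}

\section{The graph $F$}\label{Sect_Graph}

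We triangulate the boundary of $P$ by placing a new vertex in each octahedron,
and then we add ten more edges. All indices are read modulo $5$.

\begin{defi}\label{Def_F}
The vertices of the graph $F$ are the ten pairs and five \textbf{centres}
$z_0,\dots,z_4$. There are four kinds of edges:
\begin{enumerate}
\item Two pairs are adjacent if they share an index.
\item The centre $z_p$ is adjacent to every pair avoiding $p$.
\item The centre $z_p$ is adjacent to the pair $\{p,p+1\}$.
\item The centre $z_p$ is adjacent to the centre $z_{p+1}$.
\end{enumerate}
\end{defi}

\noindent Adding a constant to all indices is an automorphism of $F$, which we
call a \textbf{rotation}.

\begin{lem}\label{Lem_Sphere}
We have $\Cl(F)\simeq S^3$.
\end{lem}
\begin{proof}
Replace each octahedral facet $x_p=0$ of $P$ by the cone over its boundary with
apex $z_p$. This triangulates $\partial P\cong S^3$, and the edges of the
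triangulation are those of the first two kinds. Let $F'$ be the graph they
form.

A complete set of $F'$ contains at most one centre. If it contains $z_p$, its
pairs are pairwise adjacent vertices of the octahedron $x_p=0$, so they lie in
a boundary triangle of this octahedron. If it contains no centre, it lies in a
tetrahedral facet or it is of the form $\{ij,il,jl\}$, which is a boundary
triangle of an octahedral facet. Hence, every complete set is a simplex of the
triangulation, and $\Cl(F')\cong S^3$.

We insert the remaining edges one by one, starting with those of the third
kind, and apply Lemma \ref{Lem_Edge} each time. We describe the case $p=0$; the
other cases are its rotations.
\begin{enumerate}
\item When $z_0$ is joined to $01$, no two centres are adjacent yet. The common
  neighbours are $12$, $13$, and $14$, and they form a triangle.
\item When $z_0$ is joined to $z_1$, no centre is a common neighbour, as the
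  centres induce a $5$-cycle in $F$. The common neighbours are $12$, $23$,
  $24$, and $34$, and $23$ is universal among them.
\end{enumerate}
Thus, $\Cl(F)\simeq\Cl(F')$.
\end{proof}

\begin{rem}
The complex $\Cl(F)$ has $15$, $70$, $125$, $85$, and $15$ simplices of
dimension $0,\dots,4$, respectively. Its Euler characteristic is $0$, which
gives a second proof that it is not contractible.
\end{rem}

\section{Full Clique Description}\label{Sect_Cliques}

We define seven vertex sets of $F$, which are shown in Figure
\ref{Fig_Cliques}:
\begin{align*}
A_0&:=\{z_4,01,02,03,04\},\\
B_0&:=\{z_0,13,23,34\}, & C_0&:=\{z_0,14,24,34\},\\
D_0&:=\{z_0,z_1,12,23,24\}, & E_0&:=\{z_0,z_1,23,24,34\},\\
T_0&:=\{z_0,13,14,34\}, & T'_0&:=\{z_2,13,14,34\}.
\end{align*}
Their images under the rotation by $p$ are called $A_p,\dots,T'_p$. All of them
are written out in Table \ref{Tab_Cliques}.

\begin{figure}[htbp]
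\centering
\pent{0/1,0/2,0/3,0/4}{4}{$A_0$}\hfill
\pent{1/3,2/3,3/4}{0}{$B_0$}\hfill
\pent{1/4,2/4,3/4}{0}{$C_0$}\hfill
\pent{1/2,2/3,2/4}{0,1}{$D_0$}\hfill
\pent{2/3,2/4,3/4}{0,1}{$E_0$}\hfill
\pent{1/3,1/4,3/4}{0}{$T_0$}\hfill
\pent{1/3,1/4,3/4}{2}{$T'_0$}
\caption{The cliques of $F$ up to rotation. A pair $ij$ is drawn as a segment,
and a centre $z_p$ as a red dot at $p$.}\label{Fig_Cliques}
\end{figure}

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|lllll}
 & $p=0$ & $p=1$ & $p=2$ & $p=3$ & $p=4$\\ \hline
$A_p$ & $z_4$ 01 02 03 04 & $z_0$ 01 12 13 14 & $z_1$ 02 12 23 24
      & $z_2$ 03 13 23 34 & $z_3$ 04 14 24 34\\
$B_p$ & $z_0$ 13 23 34 & $z_1$ 04 24 34 & $z_2$ 01 03 04
      & $z_3$ 01 12 14 & $z_4$ 02 12 23\\
$C_p$ & $z_0$ 14 24 34 & $z_1$ 02 03 04 & $z_2$ 01 13 14
      & $z_3$ 02 12 24 & $z_4$ 03 13 23\\
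$D_p$ & $z_0$ $z_1$ 12 23 24 & $z_1$ $z_2$ 03 23 34 & $z_2$ $z_3$ 04 14 34
      & $z_3$ $z_4$ 01 02 04 & $z_4$ $z_0$ 01 12 13\\
$E_p$ & $z_0$ $z_1$ 23 24 34 & $z_1$ $z_2$ 03 04 34 & $z_2$ $z_3$ 01 04 14
      & $z_3$ $z_4$ 01 02 12 & $z_4$ $z_0$ 12 13 23\\
$T_p$ & $z_0$ 13 14 34 & $z_1$ 02 04 24 & $z_2$ 01 03 13
      & $z_3$ 12 14 24 & $z_4$ 02 03 23\\
$T'_p$ & $z_2$ 13 14 34 & $z_3$ 02 04 24 & $z_4$ 01 03 13
      & $z_0$ 12 14 24 & $z_1$ 02 03 23
\end{tabular}
\caption{The $35$ cliques of $F$}\label{Tab_Cliques}
\end{table}

\begin{lem}\label{Lem_AllCliques}
The cliques of $F$ are the $35$ sets in Table \ref{Tab_Cliques}.
\end{lem}
\begin{proof}
Since the centres induce a $5$-cycle, a clique contains no centre, one centre,
or two consecutive centres. We treat these cases up to rotation.
\begin{enumerate}
\item \textit{No centre.} All pairs containing $p$ are adjacent to $z_{p-1}$,
  and the pairs $ij,il,jl$ are adjacent to $z_p$ for $p\notin\{i,j,l\}$. Hence,
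  no complete set of pairs is maximal.
\item \textit{The centres $z_0$ and $z_1$.} Their common neighbours are $12$,
  $23$, $24$, and $34$. Among these, only $12$ and $34$ are non-adjacent. This
  gives $D_0$ and $E_0$.
\item \textit{Only the centre $z_0$.} The pairs adjacent to $z_0$ are $01$ and
  the six pairs in $\{1,2,3,4\}$. They form eight maximal complete sets. The
  sets $\{12,23,24\}$ and $\{23,24,34\}$ can be extended by $z_1$, and
  $\{12,13,23\}$ can be extended by $z_4$. The other five are
  \[
   \{01,12,13,14\},\ \{13,23,34\},\ \{14,24,34\},\ \{13,14,34\},\ \{12,14,24\}.
  \]
  Each of them contains $13$ or $14$, which are not adjacent to $z_1$, and each
  contains $14$ or $34$, which are not adjacent to $z_4$. Together with $z_0$,
  they give the cliques $A_1$, $B_0$, $C_0$, $T_0$, and $T'_3$.\qedhere
\end{enumerate}
\end{proof}

\section{Clique intersections of $F$}\label{Sect_Intersections}

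The cliques $A_0,\dots,A_4$ extend the five tetrahedral facets of $P$. To see
that they form an anchor, we determine which cliques avoid them.

\begin{lem}\label{Lem_Disjoint}
The cliques of $F$ that are disjoint from $A_p$ are
\[
  B_p,\quad C_p,\quad D_p,\quad E_p,\quad T_p,\quad T'_p,\quad T_{p+3},\quad
  T'_{p+3}.
\]
\end{lem}
\begin{proof}
By rotation, we can assume $p=0$. The cliques without a pair containing $0$ are
the eight listed ones and $E_4$. Among them, only $E_4$ contains $z_4$.
\end{proof}

\begin{theo}\label{Thm_Anchor}
The family $\{A_0,\dots,A_4\}$ is an anchor of $F$.
\end{theo}
\begin{proof}
The family is intersecting, since $pq\in A_p\cap A_q$ for $p\neq q$. If it is
not an anchor, there are pairwise intersecting cliques $Q_0,\dots,Q_4$, not
necessarily distinct, with $Q_p\cap A_p=\emptyset$ for all $p$. Lemma
\ref{Lem_Disjoint} leaves eight candidates for each $Q_p$.

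\medskip\noindent
\textit{Case 1: One of the five cliques is of the form $T_q$ or $T'_q$.}
After a rotation, it is $T_0$ or $T'_0$. Then, every $Q_p$ meets the set
\[
  S:=T_0\cup T'_0=\{z_0,z_2,13,14,34\}.
\]
The cliques $C_1,T_1,T'_1,T_4,T'_4$ and $C_3,D_3,E_3$ are disjoint from $S$.
Therefore,
\[
  Q_1\in\{B_1,D_1,E_1\}\qquad\text{and}\qquad Q_3\in\{B_3,T_3,T'_3\}.
\]
The two sets
\[
  D_1\cup E_1=\{z_1,z_2,03,04,23,34\}\quad\text{and}\quad
  B_3\cup T_3\cup T'_3=\{z_0,z_3,01,12,14,24\}
\]
are disjoint, which forces $Q_1=B_1=\{z_1,04,24,34\}$. The clique $Q_4$ has no
pair containing $4$, so it meets $Q_1$ in $z_1$. The only candidate for $Q_4$
containing $z_1$ is $T'_4$, which is disjoint from $S$. This is a
contradiction.

\medskip\noindent
\textit{Case 2: We have $Q_p\in\{B_p,C_p,D_p,E_p\}$ for all $p$.}
The candidates for $Q_0$ and $Q_2$ have the following intersections:
\[
\begin{array}{c|cccc}
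 \cap & B_2 & C_2 & D_2 & E_2\\ \hline
 B_0 & \emptyset & \{13\} & \{34\} & \emptyset\\
 C_0 & \emptyset & \{14\} & \{14,34\} & \{14\}\\
 D_0 & \emptyset & \emptyset & \emptyset & \emptyset\\
 E_0 & \emptyset & \emptyset & \{34\} & \emptyset
\end{array}
\]
By rotation, the same pattern holds for $Q_p$ and $Q_{p+2}$. The first column
shows that $Q_p\neq B_p$ for all $p$, and the third row shows that
$Q_p\neq D_p$ for all $p$. Given the latter, the last row shows that
$Q_p\neq E_p$ for all $p$. Hence, $Q_p=C_p$ for all $p$. But $C_0$ and $C_1$
are disjoint, again a contradiction.
\end{proof}

\begin{cor}\label{Cor_Counterexample}
The graph $k^2F$ has a universal vertex and $k^4F\cong K_1$, while
$\Cl(F)\simeq S^3$. Thus, a $k$-null graph need not have a contractible clique
complex, and a graph with a clique-Helly iterate need not be homotopy
permanent.
\end{cor}
\begin{proof}
Combine Theorem \ref{Thm_Anchor} with Lemmas \ref{Lem_Anchor} and
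\ref{Lem_Sphere}, and note that $K_1$ is clique-Helly.
\end{proof}

\noindent By Theorem \ref{Thm_Cone}, the complex $\Cl(kF)$ is contractible, so
the sphere already disappears in the first step.

\section{Suspensions}\label{Sect_Suspensions}

So far, we have a single homotopy type. To obtain others, we show that the
smash product of Definition \ref{Def_Smash} is $k$-null if one factor has an
anchor and the other one is based at the end of a pendant path.

Throughout this section, $G$ is a graph with an anchor $\cA$, and we fix
$A_*\in\cA$. The graph $M$ arises from an arbitrary graph by attaching a path
$m_0m_1m_2m_3$ at one of its vertices $m_3$, where $m_0,m_1,m_2$ are new. The
sets $R_i:=\{m_i,m_{i+1}\}$ with $i\in\{0,1,2\}$ are cliques of $M$, and the
only cliques meeting $R_0$ are $R_0$ and $R_1$. We put $W:=G\wedge M$, with the
distinguished cliques $A_*$ and $R_0$.

\subsection{The cliques of $W$ and $kW$}

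\begin{lem}\label{Lem_CliquesW}
The cliques of $W$ correspond bijectively to the elements $(Q,R)$ of
$V(kG)\times V(kM)$. The cliques $(Q,R)$ and $(Q',R')$ intersect if and only if
\begin{enumerate}
\item $Q\cap Q'\neq\emptyset$ and $R\cap R'\neq\emptyset$, or
\item $Q=Q'=A_*$, or
\item $R=R'=R_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(Q,R)$ stand for the set $Q\times R$, extended by $a$ if $Q=A_*$ and by
$b$ if $R=R_0$. These sets are complete, and none of them contains another. If
$\sigma$ is any complete set of $W$, both projections of
$\sigma\setminus\{a,b\}$ are complete. The first one lies in $A_*$ if
$a\in\sigma$, and the second one lies in $R_0$ if $b\in\sigma$. Thus, $\sigma$
lies in some $(Q,R)$. The three conditions describe a common vertex in
$G\boxtimes M$, the common vertex $a$, and the common vertex $b$.
\end{proof}

\noindent We call a clique of $kW$ \textbf{exceptional} if it has an element
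$(Q,R_0)$ with $Q\neq A_*$.

\begin{lem}\label{Lem_CliqueskW}
Let $y$ be a clique of $kW$.
\begin{enumerate}
\item\label{kW_a} If $(Q,R),(Q',R')\in y$ and $Q\neq A_*$, then
  $R\cap R'\neq\emptyset$.
\item\label{kW_b} If $y$ is exceptional, then
  $y\subseteq V(kG)\times\{R_0,R_1\}$ and $y$ meets $\cA\times\{R_0\}$.
\item\label{kW_c} If $y$ is not exceptional and $(Q,R)\in y$, then $y$ meets
  $\cA\times\{R\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim is immediate from Lemma \ref{Lem_CliquesW}, and it implies the
inclusion in the second one. For the rest of the second claim, note that the
cliques $Q'$ with $(Q',R_1)\in y$ form an intersecting family. Let $A\in\cA$
meet all of them. Then, $(A,R_0)$ intersects every element of $y$, so it lies
in $y$ by maximality.

The third claim is trivial for $Q=A_*$, so let $Q\neq A_*$. Since $y$ is not
exceptional, at most one of its elements has second coordinate $R_0$. By Lemma
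\ref{Lem_CliquesW}, the first coordinates of the elements of $y$ therefore form
an intersecting family. Let $A\in\cA$ meet all of them. By the first claim, $R$
meets all second coordinates. Hence, $(A,R)$ intersects every element of $y$
and lies in $y$.
\end{proof}

\subsection{Dismantling $k^2W$}

Following Fr\'ias-Armenta, Neumann-Lara, and Piza\~na \cite{FNP04}, we write
$\Gamma\hash\Gamma'$ if $\Gamma'$ is isomorphic to an induced subgraph of
$\Gamma$ such that every vertex outside this subgraph is dominated, in
$\Gamma$, by a vertex inside it. By \cite[Theorem 3]{FNP04},
$\Gamma\hash\Gamma'$ implies $k\Gamma\hash k\Gamma'$.

\begin{lem}\label{Lem_Hash}
If $\Gamma\hash\Gamma'$ and $k^n\Gamma'\cong K_1$, then
$k^{n+2}\Gamma\cong K_1$.
\end{lem}
\begin{proof}
We have $k^n\Gamma\hash K_1$, so $k^n\Gamma$ has a universal vertex and
$k^{n+1}\Gamma$ is complete.
\end{proof}

\begin{theo}\label{Thm_SmashNull}
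The graph $k^2W$ is dismantlable, and $k^8W\cong K_1$.
\end{theo}
\begin{proof}
By Lemma \ref{Lem_CliquesW}, we can choose cliques $c$ and $d$ of $kW$ with
\[
  c\supseteq\cA\times\{R_0,R_1\}\qquad\text{and}\qquad
  d\supseteq\{A_*\}\times V(kM).
\]
They share the element $(A_*,R_0)$. As $(A_*,R_2)\in d$, the clique $d$ is not
exceptional by Lemma \ref{Lem_CliqueskW}(\ref{kW_b}). Let $\Gamma_1$ arise from
$k^2W$ by deleting all exceptional cliques different from $c$. Let $\Gamma_2$
arise from $\Gamma_1$ by deleting all cliques disjoint from $d$. Both $c$ and
$d$ are vertices of $\Gamma_2$. We claim that
\[
  k^2W\hash\Gamma_1\hash\Gamma_2\hash K_1.
\]
\begin{enumerate}
\item We show that $c$ dominates every exceptional clique $y$ in $k^2W$. Let
  $y'$ be a clique of $kW$ and $(Q,R)\in y\cap y'$. Then, $R\in\{R_0,R_1\}$. By
  Lemma \ref{Lem_CliqueskW}, $y'$ meets $\cA\times\{R_0\}$ if it is
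  exceptional, and it meets $\cA\times\{R\}$ otherwise. In both cases, $y'$
  meets $c$.

\item Every vertex $y'$ of $\Gamma_1$ satisfies
  \begin{equation}\label{Eq_Column}
    (Q,R)\in y'\quad\Longrightarrow\quad y'\cap(\cA\times\{R\})\neq\emptyset.
  \end{equation}
  If $y'$ is not exceptional, this is Lemma \ref{Lem_CliqueskW}(\ref{kW_c}).
  Otherwise, $y'=c$ and $R\in\{R_0,R_1\}$, so it follows from the choice of
  $c$.

  Let $y$ be a vertex of $\Gamma_1$ that is disjoint from $d$. None of its
  elements has first coordinate $A_*$. By Lemma
  \ref{Lem_CliqueskW}(\ref{kW_a}), the second coordinates of its elements form
  an intersecting family $\rho$. Thus, there is a clique $\hat y$ of $kW$
  containing $\cA\times\rho$, and $\hat y$ meets $d$. By \eqref{Eq_Column},
  every vertex of $\Gamma_1$ meeting $y$ also meets $\hat y$. If $\hat y$ lies
  in $\Gamma_1$, it is a vertex of $\Gamma_2$ that dominates $y$ in $\Gamma_1$.
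  If not, $\hat y$ is exceptional. By the first step, $c$ then dominates $y$ in
  $\Gamma_1$.

\item The vertex $d$ is universal in $\Gamma_2$.
\end{enumerate}
This proves the claim, so $k^2W$ is dismantlable. Three applications of Lemma
\ref{Lem_Hash} give $k^6(k^2W)\cong K_1$.
\end{proof}

\begin{cor}\label{Cor_Suspension}
For every non-empty finite simplicial complex $X$, there is a graph $W$ with
$\Cl(W)\simeq\Sigma^3X$ and $k^8W\cong K_1$.
\end{cor}
\begin{proof}
The barycentric subdivision of $X$ is the clique complex of its $1$-skeleton.
Attaching a path to this graph gives a graph $M$ as above with
$\Cl(M)\simeq X$. Theorems \ref{Thm_Anchor} and \ref{Thm_SmashNull} apply to
$W=F\wedge M$. By Lemmas \ref{Lem_Smash} and \ref{Lem_Sphere}, we have
$\Cl(W)\simeq S^3\wedge X\simeq\Sigma^3X$.
\end{proof}

\begin{cor}\label{Cor_Homology}
Let $L_3,\dots,L_n$ be finitely generated abelian groups, where $L_3$ is free.
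Then there is a graph $W$ with $k^8W\cong K_1$ and $H_i(\Cl(W))\cong L_i$ for
$3\leq i\leq n$.
\end{cor}
\begin{proof}
Take a wedge of finite Moore spaces with homology $L_i$ in degree $i-3$ for
$4\leq i\leq n$, and add as many isolated points as the rank of $L_3$. Apply
Corollary \ref{Cor_Suspension} to a triangulation $X$ of this space.
\end{proof}

\section{Low Dimensions}\label{Sect_Low}

It remains to show that an anchor cannot coexist with homotopy below dimension
three. Let $G$ be a graph, and let $Y$ be the $2$-skeleton of $\Cl(kG)$. We map
$Y$ back to $\Cl(G)$ and study what happens to the boundaries of tetrahedra.

The \textbf{majority set} of three pairwise intersecting cliques is
\[
  m(Q_1,Q_2,Q_3):=(Q_1\cap Q_2)\cup(Q_1\cap Q_3)\cup(Q_2\cap Q_3).
\]
This set is familiar from Gilmore's criterion for conformal hypergraphs. It is
complete, since any two of its vertices lie in a common $Q_i$.

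For a simplex $\cQ$ of $Y$, let $U(\cQ)\subseteq\Cl(G)$ be the union of the
simplices $Q\in\cQ$, together with the simplex $m(\cQ)$ if $|\cQ|=3$. This
union is contractible. For $|\cQ|\leq2$, this is clear. For $|\cQ|=3$, each
vertex outside $m(\cQ)$ lies in only one member of $\cQ$. Hence, we can collapse
each $Q\in\cQ$ onto its non-empty face $Q\cap m(\cQ)$, which leaves $m(\cQ)$.
By Lemma \ref{Lem_Carrier}, there is a continuous map
$\varphi\colon Y\to\Cl(G)$ with $\varphi(\cQ)\subseteq U(\cQ)$ for all $\cQ$.

For pairwise intersecting cliques $Q_1,\dots,Q_4$, we define
\[
  \gamma(Q_1,Q_2,Q_3,Q_4):=\varphi_*\big(\partial[Q_1,Q_2,Q_3,Q_4]\big)
  \in H_2(\Cl(G)).
\]
As usual, an oriented simplex with a repeated entry is zero, so $\gamma$ is
alternating. If a clique $Q$ meets $Q_1,\dots,Q_4$, the identity
$\partial\partial[Q,Q_1,\dots,Q_4]=0$ gives
\begin{equation}\label{Eq_Exchange}
  \gamma(Q_1,Q_2,Q_3,Q_4)=\sum_{i=1}^4
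  \gamma(Q_1,\dots,Q_{i-1},Q,Q_{i+1},\dots,Q_4).
\end{equation}

\begin{lem}\label{Lem_Vanishing}
Let $Q_1,\dots,Q_4$ be pairwise intersecting cliques of $G$. Each of the
following conditions implies $\gamma(Q_1,\dots,Q_4)=0$.
\begin{enumerate}
\item\label{van_a} Three of the cliques have a common vertex.
\item\label{van_b} One of the cliques meets a clique that contains the majority
  set of the other three.
\end{enumerate}
\end{lem}
\begin{proof}
We can assume that the four cliques are distinct. For the first condition, let
$v\in Q_1\cap Q_2\cap Q_3$. All four majority sets lie in
$Q_1\cup Q_2\cup Q_3\subseteq N_G[v]$. Thus, $\varphi$ maps the boundary of the
tetrahedron into $\st(v)\cup Q_4$. This union is contractible, as its two
contractible parts meet in the non-empty simplex $N_G[v]\cap Q_4$.

For the second condition, let $Q_4$ meet a clique $Q\supseteq m(Q_1,Q_2,Q_3)$.
Then, $Q$ meets all four cliques and \eqref{Eq_Exchange} applies. Each summand
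involves $Q$ and two of $Q_1,Q_2,Q_3$. These three cliques have a common
vertex, so the summand vanishes by the first part.
\end{proof}

\begin{lem}\label{Lem_GammaZero}
If $G$ has an anchor $\cA$, then $\gamma$ vanishes identically.
\end{lem}
\begin{proof}
Otherwise, choose $Q_1,\dots,Q_4$ with $\gamma(Q_1,\dots,Q_4)\neq0$ and with as
many entries in $\cA$ as possible. For each $i$, let $\bar Q_i$ be a clique
containing the majority set of the three cliques other than $Q_i$. If
$\{i,j,r,s\}=\{1,2,3,4\}$, then
\[
  \bar Q_i\cap Q_j\supseteq Q_j\cap Q_r\neq\emptyset\qquad\text{and}\qquad
  \bar Q_i\cap\bar Q_j\supseteq Q_r\cap Q_s\neq\emptyset.
\]
Hence, $\{Q_i\mid Q_i\notin\cA\}\cup\{\bar Q_i\mid Q_i\in\cA\}$ is an
intersecting family. Let $A\in\cA$ meet all of its members. Since $\cA$ is
intersecting, $A$ meets all four cliques $Q_i$, and we can apply
\eqref{Eq_Exchange} with $Q=A$. If $Q_i\in\cA$, the $i$-th summand vanishes by
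Lemma \ref{Lem_Vanishing}(\ref{van_b}), because $A$ meets $\bar Q_i$. If
$Q_i\notin\cA$, it vanishes because it has more entries in $\cA$ than the
chosen quadruple. Thus, $\gamma(Q_1,\dots,Q_4)=0$, a contradiction.
\end{proof}

\begin{theo}\label{Thm_TwoConnected}
If $k^2G$ has a universal vertex, then $\Cl(G)$ is $2$-connected.
\end{theo}
\begin{proof}
By Theorem \ref{Thm_Cone}, the complex $\Cl(kG)$ is contractible. Therefore,
$Y$ is simply connected, and $H_2(Y)$ is generated by boundaries of tetrahedra
of $\Cl(kG)$. By Lemmas \ref{Lem_Anchor} and \ref{Lem_GammaZero}, the map
$\varphi$ induces zero on $H_2$.

Let $Z$ be the $2$-skeleton of the barycentric subdivision of $\Cl(G)$, and let
$\iota\colon Z\to\Cl(G)$ be the inclusion. For each simplex $\sigma$ of
$\Cl(G)$, choose a clique $\psi(\sigma)\supseteq\sigma$. For a simplex
$\sigma_0\subsetneq\dots\subsetneq\sigma_r$ of $Z$, all cliques
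$\psi(\sigma_i)$ contain $\sigma_0$. Hence, $\psi$ is a simplicial map
$Z\to Y$. The majority set of three such cliques contains $\sigma_0$ as well,
so both $\varphi\circ\psi$ and $\iota$ send this simplex into $\st(\sigma_0)$.
These stars are contractible, and they can only grow when the chain is
extended. By Lemma \ref{Lem_Carrier}, $\iota$ is homotopic to
$\varphi\circ\psi$.

The map $\iota$ is surjective on path components, on fundamental groups, and on
$H_2$. Up to homotopy, it factors through the simply connected complex $Y$, and
it induces zero on $H_2$. Thus, $\Cl(G)$ is simply connected and
$H_2(\Cl(G))=0$. The Hurewicz theorem gives $\pi_2(\Cl(G))=0$.
\end{proof}

\noindent Corollary \ref{Cor_Counterexample}, Corollary \ref{Cor_Suspension},
and Theorem \ref{Thm_TwoConnected} are the three parts of the main result.

\section{Further Research}\label{Sect_Further}

The condition $k^nG\cong K_1$ forces $\Cl(G)$ to be contractible for $n\leq2$
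by \cite{LPV08}, and it does not for any $n\geq4$ by Corollary
\ref{Cor_Counterexample}. We have not decided the case $n=3$. We also do not
know whether $\Cl(G)$ is contractible whenever $kG$ is dismantlable, or whether
a counterexample with fewer than $15$ vertices exists.

A complete list of the homotopy types of $k$-null graphs is still missing. The
main question is whether $\pi_2$ vanishes for all of them, since Theorem
\ref{Thm_TwoConnected} only covers graphs with an anchor. A positive answer
would show that no graph whose clique complex is a $2$-sphere is $k$-null. This
would be a step towards the conjecture, recorded in \cite{LW23}, that the
iterated clique graphs of every such graph grow without bound.

\appendix

\section{Definitions}\label{App_Defs}

\begin{defi}
Let $G$ be a graph. A vertex set is \textbf{complete} if its elements are
pairwise adjacent. The set $N_G[v]$ consists of $v$ and its neighbours. A vertex
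$v$ is \textbf{universal} if $N_G[v]=V(G)$, and it \textbf{dominates} $u$ if
$N_G[u]\subseteq N_G[v]$. The graph is \textbf{dismantlable} if it can be
reduced to $K_1$ by repeatedly deleting a vertex that is dominated by another
one. It is \textbf{clique-Helly} if every non-empty intersecting family of
cliques has a common vertex.
\end{defi}

\begin{defi}
The \textbf{strong product} $G\boxtimes M$ has vertex set $V(G)\times V(M)$. Two
distinct vertices $(u,m)$ and $(u',m')$ are adjacent if $u'\in N_G[u]$ and
$m'\in N_M[m]$.
\end{defi}

\begin{defi}
We write $\simeq$ for homotopy equivalence, $\Sigma$ for the suspension, and
$H_i$ for integral homology. The \textbf{smash product} of two pointed spaces is
$Y\wedge Z:=(Y\times Z)/(Y\vee Z)$. A space is \textbf{$2$-connected} if it is
path connected and its groups $\pi_1$ and $\pi_2$ are trivial.
\end{defi}

\section{Proofs from Topology}\label{App_Topology}

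\begin{proof}[Proof of Lemma \ref{Lem_Edge}]
Let $w$ be universal among the common neighbours of $u$ and $v$. The new
simplices are the sets $\{u,v\}\cup\sigma$, where $\sigma$ is a possibly empty
complete set of common neighbours. For each such $\sigma$ with
$w\notin\sigma$, we match $\{u,v\}\cup\sigma$ with $\{u,v,w\}\cup\sigma$. Every
new simplex is matched exactly once. If we remove the matched simplices in order
of decreasing $|\sigma|$, each step is an elementary collapse. Hence,
$\Cl(G+uv)$ collapses onto $\Cl(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Smash}]
The two projections are simplicial and define a continuous map
\[
  \pi\colon\Cl(G\boxtimes M)\to\Cl(G)\times\Cl(M).
\]
For cliques $Q$ of $G$ and $R$ of $M$, it sends the simplex on $Q\times R$ into
the product of the simplices $Q$ and $R$. These pieces cover the two spaces, and
corresponding intersections are both empty or both non-empty and convex. By
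Lemma \ref{Lem_Gluing}, $\pi$ is a homotopy equivalence. The same argument
applies if we replace $G$ by the complete graph on $A_*$, or $M$ by the complete
graph on $R_0$, or both. By Lemma \ref{Lem_Gluing} again, $\pi$ restricts to a
homotopy equivalence from
\[
  L:=\Cl(A_*\boxtimes M)\cup\Cl(G\boxtimes R_0)\qquad\text{to}\qquad
  L':=\big(A_*\times\Cl(M)\big)\cup\big(\Cl(G)\times R_0\big).
\]
Consequently, it induces a homotopy equivalence between the quotients by these
subcomplexes.

In $\Cl(G\wedge M)$, the cones $\st(a)$ and $\st(b)$ intersect in the simplex
$(A_*\times R_0)\cup\{a,b\}$. Their union $J$ is therefore contractible. It
contains all simplices outside $\Cl(G\boxtimes M)$ and meets
$\Cl(G\boxtimes M)$ in $L$. Collapsing a contractible subcomplex preserves the
homotopy type, so
\begin{align*}
  \Cl(G\wedge M)&\simeq\Cl(G\wedge M)/J=\Cl(G\boxtimes M)/L
  \simeq\big(\Cl(G)\times\Cl(M)\big)/L'\\
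  &=\big(\Cl(G)/A_*\big)\wedge\big(\Cl(M)/R_0\big)\simeq\Cl(G)\wedge\Cl(M).
  \qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP91}
H.-J.~Bandelt and E.~Prisner.
\newblock Clique graphs and Helly graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 51(1):34--45, 1991.

\bibitem{BL22}
M.~Baumeister and A.~M.~Limbach.
\newblock Clique dynamics of locally cyclic graphs with $\delta\geq6$.
\newblock {\em Discrete Mathematics}, 345:112873, 2022. arXiv:2103.15190.

\bibitem{Bjo95}
A.~Bj\"orner.
\newblock Topological methods.
\newblock In {\em Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BFJ10}
R.~Boulet, E.~Fieux, and B.~Jouve.
\newblock Simplicial simple-homotopy of flag complexes in terms of graphs.
\newblock {\em European Journal of Combinatorics}, 31(1):161--176, 2010.

\bibitem{FNP04}
M.~E.~Fr\'ias-Armenta, V.~Neumann-Lara, and M.~A.~Piza\~na.
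\newblock Dismantlings and iterated clique graphs.
\newblock {\em Discrete Mathematics}, 282(1--3):263--265, 2004.

\bibitem{Hat02}
A.~Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, 2002.

\bibitem{IV22}
M.~Islas-G\'omez and R.~Villarroel-Flores.
\newblock On the homotopy type of the iterated clique graphs of low degree.
\newblock arXiv:2205.09237, 2022.

\bibitem{LPV08}
F.~Larri\'on, M.~A.~Piza\~na, and R.~Villarroel-Flores.
\newblock Contractibility and the clique graph operator.
\newblock {\em Discrete Mathematics}, 308(16):3461--3469, 2008.

\bibitem{LW23}
A.~M.~Limbach and M.~Winter.
\newblock Characterising clique convergence for locally cyclic graphs of minimum
  degree $\delta\geq6$.
\newblock arXiv:2305.00503, 2023.

\bibitem{NL78}
V.~Neumann-Lara.
\newblock On clique-divergent graphs.
\newblock In {\em Probl\`emes combinatoires et th\'eorie des graphes}, Colloques
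  internationaux du CNRS 260, pages 313--315, 1978.

\bibitem{Pri92}
E.~Prisner.
\newblock Convergence of iterated clique graphs.
\newblock {\em Discrete Mathematics}, 103(2):199--207, 1992.

\bibitem{Win23}
M.~Winter.
\newblock The clique graphs of the hexagonal lattice -- an explicit construction
  and a short proof of divergence.
\newblock arXiv:2307.11238, 2023.

\end{thebibliography}

\end{document}
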